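\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb,latexsym}
\usepackage{amsthm}
\usepackage{hyperref}

\title{Scattered linear sets and small blocking sets in finite affine planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqq}{\F_{q^2}}
\newcommand{\Fqt}{\F_{q^t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
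\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
In \cite{DHSV16}, De Beule, H\'eger, Sz\H{o}nyi and Van de Voorde find affine planes of square
order $n$ whose lines can be blocked by about $4n/3$ points.
A Desarguesian affine plane needs $2n-1$ points, whereas the lower bounds known for arbitrary
affine planes are of the form $n+\sqrt n+O(1)$.
In this paper it is proved that the lower bounds give the true order of magnitude:
for any prime power $q>2$ there is an affine plane of order $n=q^2$ with a blocking set of size
$n+3\sqrt n-2$.
The plane is obtained by replacing two hyper-reguli related to scattered linear sets,
with a dualization in between.
A single replacement, as studied in \cite{CaLoZa22}, also gives results for non-square orders.
For $q>3$, every scattered linearized polynomial in $\Fqt[x]$ gives rise to an affine plane of
order $n=q^t$ that can be blocked by fewer than $2n-1$ points.
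If $t\ge q$, the polynomials of pseudoregulus type lead to fewer than $n+3n/(q-1)$ points.
\end{abstract}

\section{Introduction}

The aim of this paper is to find how few points suffice to meet all lines of a finite affine
plane, when the plane is not required to be Desarguesian.
The tool is the replacement of the hyper-regulus related to a scattered linear set.
It was used by Lunardon and Polverino \cite{LuPo01} for the linear sets of pseudoregulus type,
and was developed for an arbitrary scattered polynomial by Casarino, Longobardi and Zanella
\cite{CaLoZa22}.

A set of points meeting every line of a plane is called a blocking set.
In any affine plane of order $n$, two intersecting lines form a blocking set of size $2n-1$.
By a theorem of Jamison \cite{Ja77} and of Brouwer and Schrijver \cite{BrSc78}, the Desarguesian
plane has no smaller one.
The proofs rely on polynomials over the coordinate field and do not apply to other planes.

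Denote by $\beta(n)$ the least size of a blocking set in an affine plane of order $n$, the minimum
being taken over all such planes.
Lower bounds for $\beta(n)$ were given by Bruen and Thas \cite{BrTh77}, by Bruen and Silverman
\cite{BrSi87}, and by De Boeck and Van de Voorde \cite{DBVV18}.
All of them are of the form $n+\sqrt n+O(1)$.
In the opposite direction, Bruen and de Resmini \cite{BrRe83} showed that $\beta(9)\le16$.
The best general construction so far is the one by De Beule, H\'eger, Sz\H{o}nyi and Van de Voorde
\cite{DHSV16} in the Hall plane, which yields
\begin{equation}\label{e:old}
  \beta(q^2)\le\frac43\,q^2+\frac53\,q
\end{equation}
for any prime power $q>2$.
These results leave even the leading term of $\beta(n)$ undetermined.
In particular, they leave open whether some weak form $\beta(n)\ge(1+c)n$, $c>0$, of the
Jamison--Brouwer--Schrijver theorem holds in all affine planes.

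The main result of this paper (Theorem \ref{t:main}) shows that no such bound holds.
Together with \cite{DBVV18} it gives
\[
  q^2+q+3\le\beta(q^2)\le q^2+3q-2
\]
for any prime power $q\ge5$.
Hence $\beta(n)=n+\Theta(\sqrt n)$ for the square prime powers $n$, and the classical lower bound
is sharp up to a factor of at most three in its second term.

The paper is organized as follows.
Section \ref{s:not} contains the notation and the known results that are needed.
Section \ref{s:scat} deals with the translation plane $\cA_f$ of order $q^t$ associated in
\cite{CaLoZa22} with a scattered polynomial $f(x)$.
For $q>3$ and any $f(x)$, a change of the line at infinity turns $\cA_f$ into an affine plane
violating the bound $2n-1$ (Theorem \ref{t:scat}).
This extends the approach of \cite{DHSV16} from $t=2$ to any $t$, and seems to give the first
examples of non-square order.
The main result is proved in Section \ref{s:square}, by means of a second replacement carried out
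in the dual of $\cA_{x^q}$.
In Section \ref{s:pseudo} the method of Section \ref{s:scat} is specialized to the polynomials of
pseudoregulus type.
It follows that, in any characteristic $p$ and for any $\delta>0$, the inequality
$\beta(p^h)<(1+\delta)p^h$ holds for almost all exponents $h$ (Corollary \ref{c:density}).

\section{Notation and preliminaries}\label{s:not}

Throughout the paper $q>2$ is a prime power and $t>1$ is an integer.
The trace and the norm of $\Fqt$ over $\Fq$ are denoted by $\Tr$ and $\N$.
If $z_1,\ldots,z_k\in\Fqt$ are $\Fq$-linearly independent, then the $\Fq$-linear map
\begin{equation}\label{e:onto}
  \Fqt\rightarrow\Fq^k,\qquad y\mapsto(\Tr(z_1y),\ldots,\Tr(z_ky))
\end{equation}
is surjective, because the trace form is nondegenerate.

The \emph{directions} of an affine plane $\cA$ are its parallel classes, regarded as the points at
infinity of the projective closure $\overline{\cA}$.
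If $\ell$ is a line of $\cA$, then $\cA^\ell$ denotes the affine plane obtained from
$\overline{\cA}$ by deleting $\ell$ and all its points, the direction of $\ell$ included.
The planes $\cA$ and $\cA^\ell$ have the same order.
A \emph{tangent} to a point set is a line meeting it in exactly one point.
A blocking set is \emph{minimal} if each of its points lies on a tangent.

\begin{theorem}\cite{BrSc78,Ja77}\label{t:jbs}
Any blocking set of $\AG(2,n)$ has at least $2n-1$ points.
\end{theorem}

\begin{theorem}\cite{DBVV18}\label{t:lower}
Any blocking set of an affine plane of order $n\ge25$ has at least $n+\lfloor\sqrt n\rfloor+3$
points.
\end{theorem}

The next proposition is a form of the standard passage from projective to affine blocking sets,
used in \cite{BlBr86} and in \cite{DHSV16}.

\begin{proposition}\label{p:change}
Let $S$ be a set of points of a finite affine plane $\cA$.
Let $D$ be a set of at least two directions, such that any line of $\cA$ whose direction is not in
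$D$ meets $S$.
Assume that, for some $P\in D$, exactly $e\ge1$ lines of $\cA$ with direction $P$ are disjoint
from $S$, and let $\ell$ be one of them.
Then $\cA^\ell$ has a blocking set of size $\#S+\#D+e-2$.
\end{proposition}
\begin{proof}
Choose one point of $\cA$ on each of the $e-1$ lines, other than $\ell$, that have direction $P$
and are disjoint from $S$.
Let $B$ be the union of $S$, $D\setminus\{P\}$, and the chosen points.
Then $B$ has the stated size, and no point of $B$ lies on $\ell$.
The lines of $\cA$ with direction outside $D$ meet $S$.
The lines with direction in $D\setminus\{P\}$, as well as the line at infinity of $\cA$, meet
$D\setminus\{P\}$.
Any line with direction $P$ other than $\ell$ contains a point of $S$ or a chosen point.
\end{proof}

An \emph{$\Fq$-linearized polynomial} $f(x)=\sum_ia_ix^{q^i}\in\Fqt[x]$ defines the $\Fq$-subspace
$U_f=\{(x,f(x))\colon x\in\Fqt\}$ of $\Fqt^2$, and the \emph{linear set}
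\[
  L_f=\{f(x)/x\colon x\in\Fqt^*\}.
\]
The polynomial $f(x)$ is \emph{scattered} if $f(y)/y=f(z)/z$, with $y,z\in\Fqt^*$, only holds when
$y/z\in\Fq$.
In this case the subspaces $hU_f$, $h\in\Fqt^*$, are $(q^t-1)/(q-1)$ in number and pairwise meet
in the zero vector.
They cover the same vectors as the elements $\la(1,m)\ra_{\Fqt}$, $m\in L_f$, of the Desarguesian
spread $\cD$ of $\Fqt^2$.
These two families are called \emph{hyper-reguli}, and the first one can replace the second.

\begin{proposition}\cite[Section 3]{CaLoZa22}\label{p:Af}
Let $f(x)\in\Fqt[x]$ be scattered, and let $\cB_f$ consist of the subspaces
\[
  \{0\}\times\Fqt,\qquad \la(1,m)\ra_{\Fqt}\quad(m\in\Fqt\setminus L_f),\qquad
  hU_f\quad(h\in\Fqt^*).
\]
Then the cosets of the elements of $\cB_f$ are the lines of an affine translation plane $\cA_f$ of
order $q^t$, with point set $\Fqt^2$.
\end{proposition}

The directions of $\cA_f$ correspond to the elements of $\cB_f$.
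The polynomials $x^{q^s}$ with $(s,t)=1$ are scattered, and are said to be of
\emph{pseudoregulus type}.
The related planes are Andr\'e planes; for $t=2$ one obtains the Hall plane.

\section{Scattered polynomials and affine blocking sets}\label{s:scat}

In this section $\theta\in\Fqt\setminus\Fq$ and $\gamma\in\Fqt^*$.
For $c\in\Fq$ let $x_c=(c+\theta)^{-1}$, and define
\begin{equation}\label{e:cone}
  S=\{(0,y)\colon\Tr(\gamma y)=0\}\cup
  \bigcup_{c\in\Fq}\{(x_c,y)\colon\Tr(\gamma(c+\theta)y)=0\}.
\end{equation}
The set $S$ consists of $q^{t-1}$ points on each of $q+1$ vertical lines.
Together with the vertical direction it forms a blocking set of $\PG(2,q^t)$ of size
$q^t+q^{t-1}+1$, of the kind described in \cite{BlBr86}.
What matters here is how $S$ meets the lines introduced by a replacement.

\begin{definition}
For any $\Fq$-linearized polynomial $g(x)\in\Fqt[x]$, let $\varphi_g\colon\Fq\rightarrow\Fq$ be
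the map
\[
  \varphi_g(c)=\Tr\left(\gamma\,\frac{g(x_c)}{x_c}\right).
\]
Let $\nu_g$ be the number of pairs $(u,w)\in\Fq^*\times\Fq$ such that
$\varphi_g(c)+cu+w\neq0$ for all $c\in\Fq$.
\end{definition}

\begin{proposition}\label{p:count}
Exactly $\nu_g\,q^{t-2}$ cosets of $U_g$ are disjoint from $S$.
If $\varphi_g$ is constant, then $\nu_g=0$.
Otherwise, $1\le\nu_g\le q(q-1)/2$.
\end{proposition}
\begin{proof}
The cosets of $U_g$ are the sets of equation $y=g(x)+b$, $b\in\Fqt$.
Put $u=\Tr(\gamma b)$ and $w=\Tr(\gamma\theta b)$.
The point $(0,b)$ belongs to $S$ if and only if $u=0$.
The point $(x_c,g(x_c)+b)$ belongs to $S$ if and only if
\[
  0=\Tr\bigl(\gamma(c+\theta)(g(x_c)+b)\bigr)=\varphi_g(c)+cu+w.
\]
By \eqref{e:onto}, any pair $(u,w)\in\Fq^2$ arises from exactly $q^{t-2}$ values of $b$.
This proves the first assertion.

Next, $\nu_g$ is the number of points $(u,w)$ of $\AG(2,q)$ lying on none of the $q+1$ lines
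\begin{equation}\label{e:lines}
  u=0,\qquad \varphi_g(c)+cu+w=0\quad(c\in\Fq).
\end{equation}
There is one of these lines in each direction.
They are concurrent if and only if $\varphi_g$ is constant, and then they cover the plane.
In any case their union has at least $q+(q-1)+\cdots+1$ points, whence $\nu_g\le q(q-1)/2$.

Assume finally that the lines \eqref{e:lines} are not concurrent.
Let $R$ be the common point of two of them, and let $m$ be one of them not containing $R$.
The parallel $m'$ to $m$ through $R$ is disjoint from $m$.
It meets each of the other $q$ lines \eqref{e:lines} in one point, and at least two of these
points coincide with $R$.
So, some point of $m'$ is not covered.
\end{proof}

\begin{proposition}\label{p:bound}
Let $f(x)\in\Fqt[x]$ be scattered, and assume that $\varphi_f$ is not constant.
Then there is a line $\ell$ of $\cA_f$ such that $\cA_f^\ell$ has a blocking set of size
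\begin{equation}\label{e:size}
  q^t+q^{t-1}+\frac{q^t-1}{q-1}+\nu_f\,q^{t-2}-1.
\end{equation}
\end{proposition}
\begin{proof}
Let $D$ be the set of the directions of $\{0\}\times\Fqt$ and of the subspaces $hU_f$, so that
$\#D=1+(q^t-1)/(q-1)$.
Any line of $\cA_f$ with direction outside $D$ is a coset of $U_g$, where $g(x)=mx$ for some
$m\in\Fqt$.
Since $\varphi_g$ has the constant value $\Tr(\gamma m)$, such a line meets $S$ by
Proposition \ref{p:count}.
By the same proposition, exactly $e=\nu_fq^{t-2}\ge1$ cosets of $U_f$ are disjoint from $S$.
Now apply Proposition \ref{p:change}, taking for $P$ the direction of $U_f$.
\end{proof}

\begin{theorem}\label{t:scat}
For any scattered polynomial $f(x)\in\Fqt[x]$ there is a line $\ell$ of $\cA_f$ such that
$\cA_f^\ell$ has a blocking set of size at most
\begin{equation}\label{e:threehalves}
  \frac32\,q^t+\frac12\,q^{t-1}+\frac{q^t-1}{q-1}-1.
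\end{equation}
If $q>3$, this number is less than $2q^t-1$.
\end{theorem}
\begin{proof}
Take any $\theta\in\Fqt\setminus\Fq$.
The element $x_0/x_1=1+\theta^{-1}$ is not in $\Fq$.
Since $f(x)$ is scattered, $f(x_0)/x_0\neq f(x_1)/x_1$.
Hence $\gamma\in\Fqt^*$ can be chosen so that $\varphi_f(0)\neq\varphi_f(1)$.
The bound follows from \eqref{e:size} and $\nu_f\le q(q-1)/2$.
For $q>3$ the number \eqref{e:threehalves} is less than
$\left(\frac32+\frac18+\frac13\right)q^t-1=\frac{47}{24}\,q^t-1$.
\end{proof}

\begin{corollary}\label{c:allorders}
Let $n=p^h$, where $p$ is a prime and $h>1$.
If $p>3$, or if $h$ is not a prime, then $\beta(n)<2n-1$.
\end{corollary}
\begin{proof}
Under either assumption $n=q^t$ with $q>3$ and $t>1$.
Apply Theorem \ref{t:scat} to $f(x)=x^q$.
\end{proof}

\section{Blocking sets in a derived dual Hall plane}\label{s:square}

In this section $t=2$ and $\theta\in\Fqq\setminus\Fq$.
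For $x\in\Fqq$, write $\bar x=x^q$ and $\la x\ra=\la x\ra_{\Fq}$.

If $f(x)=x^q$, then $L_f$ is the set of the elements of norm one.
The elements of $\cB_f$ other than $\{0\}\times\Fqq$ are the subspaces
$\{(z,z\circ m)\colon z\in\Fqq\}$, $m\in\Fqq$, where $z\circ m=\bar zm$ if $\N(m)=1$, and
$z\circ m=zm$ otherwise.
The dual of $\overline{\cA_f}$ therefore has an affine part whose lines are represented by the
equations $x=b$ and $y=z\circ x+b$.
Define
\begin{equation}\label{e:psi}
  \psi(x)=\theta\circ x=\begin{cases}
  \theta x&\mbox{ if }\N(x)\neq1,\\
  \bar\theta x&\mbox{ if }\N(x)=1.
  \end{cases}
\end{equation}
Then $z\circ x=ax+c\psi(x)$ for $z=a+c\theta$ and $a,c\in\Fq$.

The vertical lines and the lines with $c=0$ are not affected by the first replacement.
They are the cosets of the $q+1$ elements of $\cD$ which meet the scattered subspace
$U=\Fq\times\Fq$ nontrivially.
So, they can in turn be replaced by the cosets of the subspaces $vU=\la v\ra\times\la v\ra$.
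This is an instance of Ostrom's derivation of a dual translation plane \cite{Os64}.
A direct proof that it produces a plane is included for completeness.

\begin{definition}
Let $\cE$ be the incidence structure with point set $\Fqq^2$, whose lines are of two types:
\begin{enumerate}[(I)]
\item the sets of equation $y=ax+c\psi(x)+b$, where $a\in\Fq$, $c\in\Fq^*$, $b\in\Fqq$;
\item the sets $(u+\la v\ra)\times(w+\la v\ra)$, where $u,w\in\Fqq$, $v\in\Fqq^*$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:plane}
The structure $\cE$ is an affine plane of order $q^2$.
Its directions are the $q(q-1)$ classes $[a,c]$ of lines of type {\rm(I)} with given $a$ and $c$,
and the $q+1$ classes $[v]$ of lines of type {\rm(II)} with given $\la v\ra$.
\end{proposition}
\begin{proof}
First it is shown that, for $x\neq x'$, the elements $x-x'$ and $\psi(x)-\psi(x')$ form an
$\Fq$-basis of $\Fqq$.
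If both or none of $x$ and $x'$ have norm one, their ratio is $\bar\theta$ or $\theta$, which is
not in $\Fq$.
Otherwise it may be assumed that $\N(x)=1\neq\N(x')$.
For $a,c\in\Fq$ and $z=a+c\theta$,
\[
  a(x-x')+c(\psi(x)-\psi(x'))=\bar zx-zx'.
\]
If this vanishes, then $\N(z)=\N(z)\N(x')$, hence $z=0$ and $a=c=0$.

Now let $(x,y)$ and $(x',y')$ be distinct points.
If $x-x'$ and $y-y'$ are $\Fq$-linearly independent, no line of type (II) contains both points.
There is a unique pair $(a,c)\in\Fq^2$ such that
\begin{equation}\label{e:join}
  y-y'=a(x-x')+c(\psi(x)-\psi(x')),
\end{equation}
and $c\neq0$.
So, exactly one line of type (I) joins the points.
If $x-x'$ and $y-y'$ are dependent, they span a unique one-dimensional subspace $\la v\ra$, and
exactly one line of type (II) joins the points.
No line of type (I) does, for \eqref{e:join} with $x\neq x'$ and $c\neq0$ would make $x-x'$ and
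$y-y'$ independent.

Since there are $q^4$ points and every line has $q^2$ points, $\cE$ is an affine plane of order
$q^2$.
Each of the classes in the statement is a partition of the point set, hence a direction.
\end{proof}

The blocking set will be built on a line of $\Fqq\cong\AG(2,q)$ in which one point has been moved.
Let $\eps\in\Fqq^*$ satisfy $\Tr(\eps)=0$; if $q$ is even, $\eps\in\Fq$.
Define
\[
  \eta=\theta\eps,\qquad \xi=\theta/\bar\theta,\qquad M=1+\la\eps\ra,\qquad
  X=(M\setminus\{1\})\cup\{\xi\}.
\]
Note that $\la\eta\ra\neq\la\eps\ra$.

\begin{proposition}\label{p:X}
The following hold:
\begin{enumerate}[(1)]
\item $\xi\notin M$, and $\la\xi-1\ra=\la\eta\ra$;
\item $X$ contains exactly one element of each coset of $\la\eta\ra$;
\item $\psi(X)=\theta+\la\eta\ra$;
\item if $v\in\Fqq^*$ and $\la v\ra\neq\la\eps\ra,\la\eta\ra$, then $1+\la v\ra$ is the only coset
of $\la v\ra$ disjoint from $X$.
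\end{enumerate}
\end{proposition}
\begin{proof}
For $\lambda\in\Fq$ it holds that $\N(1+\lambda\eps)=1+\lambda^2\N(\eps)$.
Hence $1$ is the only element of norm one in $M$.
Since $\N(\xi)=1$ and $\xi\neq1$, it follows that $\xi\notin M$.
The nonzero element $\theta-\bar\theta$ has trace zero, so it spans $\la\eps\ra$.
Therefore $\xi-1=\theta(\theta-\bar\theta)/\N(\theta)$ spans $\la\eta\ra$, and (1) is proved.

If $\la v\ra\neq\la\eps\ra$, then $M$ contains exactly one element of each coset of $\la v\ra$.
By (1), the elements $1$ and $\xi$ lie in the same coset if and only if $\la v\ra=\la\eta\ra$.
This implies both (2) and (4).

By \eqref{e:psi}, $\psi(x)=\theta x$ for any $x\in M\setminus\{1\}$, and
$\psi(\xi)=\bar\theta\xi=\theta$.
Hence $\psi(X)=\theta M=\theta+\la\eta\ra$.
\end{proof}

\begin{theorem}\label{t:main}
Let $q>2$ be a prime power.
There is a line $\ell$ of $\cE$ such that the affine plane $\cE^\ell$, of order $q^2$, has a
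blocking set of size $q^2+3q-2$.
\end{theorem}
\begin{proof}
Let $T=X\times\la\eta\ra$, a set of $q^2$ points of $\cE$.
Let $D$ consist of the $q-1$ directions $[0,c]$ and of the $q+1$ directions $[v]$.

A line whose direction is not in $D$ has equation $y=ax+c\psi(x)+b$ with $a\neq0$.
By Proposition \ref{p:X}(3), for any $x\in X$,
\begin{equation}\label{e:cong}
  ax+c\psi(x)+b\equiv ax+c\theta+b\pmod{\la\eta\ra}.
\end{equation}
By Proposition \ref{p:X}(2), the right-hand side belongs to $\la\eta\ra$ for exactly one $x\in X$.
So, the line meets $T$ in exactly one point.

Choose $v\in\Fqq^*$ such that $\la v\ra\neq\la\eps\ra,\la\eta\ra$.
Any coset $w+\la v\ra$ meets $\la\eta\ra$.
Therefore the line $(u+\la v\ra)\times(w+\la v\ra)$ is disjoint from $T$ if and only if
$u+\la v\ra$ is disjoint from $X$.
By Proposition \ref{p:X}(4), this means $u+\la v\ra=1+\la v\ra$.
Thus exactly $q$ lines with direction $[v]$ are disjoint from $T$, one for each coset
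$w+\la v\ra$.

Proposition \ref{p:change} applies to $T$, $D$ and $P=[v]$, with $e=q$ and
$\ell=(1+\la v\ra)\times\la v\ra$.
It gives a blocking set of $\cE^\ell$ of size $q^2+2q+q-2$.
\end{proof}

The size in Theorem \ref{t:main} is smaller than the bound \eqref{e:old} for every $q>2$.
For $q=3$ it equals the value $16$ found in \cite{BrRe83}.
Combining Theorems \ref{t:lower} and \ref{t:main} one obtains:

\begin{corollary}\label{c:theta}
If $n\ge25$ is the square of a prime power, then
\[
  n+\sqrt n+3\le\beta(n)\le n+3\sqrt n-2.
\]
\end{corollary}

It is a consequence of Theorem \ref{t:jbs} that any point of a minimal blocking set $B$ of
$\PG(2,n)$ lies on at least $2n+1-\#B$ tangents \cite{BlBr86}.
The next result shows how far this is from being true in $\overline{\cE}$.

\begin{proposition}\label{p:minimal}
The projective plane $\overline{\cE}$, of order $q^2$, has a minimal blocking set of size
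$q^2+2q+1$, containing $q$ points each of which lies on exactly $q-1$ tangents.
\end{proposition}
\begin{proof}
Define
\[
  B=\bigl((M\cup\{\xi\})\times\la\eta\ra\bigr)\cup\{[0,c]\colon c\in\Fq^*\}\cup\{[\eps],[\eta]\}.
\]
Then $\#B=q^2+2q+1$ and $T\subseteq B$.
The lines of type (I) with $a\neq0$ meet $T$, as was shown above.
The lines with direction $[v]\neq[\eps],[\eta]$ meet $M\times\la\eta\ra$ in exactly one point.
All other lines contain a direction belonging to $B$.
So, $B$ is a blocking set.

Let $y\in\la\eta\ra$.
The point $(1,y)$ is not in $T$, so any tangent through it has direction $[v]\neq[\eps],[\eta]$.
Conversely, these $q-1$ lines through $(1,y)$ are tangents by Proposition \ref{p:X}(4).

It remains to exhibit a tangent through each of the other points of $B$.
\begin{itemize}
\item[-] For $(x,y)$ with $x\in M$, take the line through it with a direction $[v]$ different from
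$[\eps]$, $[\eta]$ and $[\xi-x]$. Such a direction exists since $q>2$.
\item[-] For $(\xi,y)$, take any line of type (I) through it with $a\neq0$.
It contains no further point of $T$.
Since $\xi\equiv1$ modulo $\la\eta\ra$, \eqref{e:cong} gives $a+c\theta+b\in\la\eta\ra$.
The point of the line with $x=1$ has second coordinate
$a+c\bar\theta+b\equiv c(\bar\theta-\theta)$, which is not in $\la\eta\ra$.
\item[-] For $[0,c]$, take the line $y=c\psi(x)+b$, where $b$ is congruent neither to $-c\theta$
nor to $-c\bar\theta$ modulo $\la\eta\ra$.
\item[-] For $[\eps]$, take $(u+\la\eps\ra)\times\la\eps\ra$, where $u+\la\eps\ra$ contains neither
$1$ nor $\xi$.
\item[-] For $[\eta]$, take $\la\eta\ra\times(w+\la\eta\ra)$ with $w\notin\la\eta\ra$.\qedhere
\end{itemize}
\end{proof}

\section{Planes associated with the polynomials of pseudoregulus type}\label{s:pseudo}

The notation of Section \ref{s:scat} is resumed.
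The bound \eqref{e:size} is good when the lines \eqref{e:lines} are nearly concurrent.
For the polynomials of pseudoregulus type this can be arranged as soon as $t\ge q$.

\begin{theorem}\label{t:pseudo}
Let $t\ge q$, and $f(x)=x^{q^s}$ with $(s,t)=1$.
Then there is a line $\ell$ of $\cA_f$ such that $\cA_f^\ell$ has a blocking set of size
\[
  q^t+q^{t-1}+\frac{q^t-1}{q-1}+(q-1)q^{t-2}-1<\left(1+\frac3{q-1}\right)q^t.
\]
\end{theorem}
\begin{proof}
Choose $\theta$ such that $\Fqt=\Fq(\theta)$, and put $\omega=\theta^{q^s}$.
Then $\omega\neq\theta$, the element $\omega$ has degree $t$ over $\Fq$, and
\[
  \frac{f(x_c)}{x_c}=\frac{c+\theta}{c+\omega}=1+z_c,\qquad\mbox{where }
  z_c=\frac{\theta-\omega}{c+\omega}\quad(c\in\Fq).
\]
The $q$ elements $z_c$ are $\Fq$-linearly independent.
Indeed, if $\sum_ca_cz_c=0$ with $a_c\in\Fq$, then $\omega$ is a root of
\[
  \sum_{c\in\Fq}a_c\prod_{d\in\Fq\setminus\{c\}}(Y+d)\in\Fq[Y].
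\]
This polynomial has degree less than $q\le t$, so it is zero.
Evaluating it at $Y=-c$ gives $a_c=0$.

By \eqref{e:onto}, there is a $\gamma\in\Fqt^*$ such that $\Tr(\gamma z_0)=1$, and
$\Tr(\gamma z_c)=0$ for any $c\in\Fq^*$.
Setting $\kappa=\Tr(\gamma)$, one has $\varphi_f(0)=\kappa+1$, and $\varphi_f(c)=\kappa$ for
$c\neq0$.

Let $u\in\Fq^*$ and $w\in\Fq$.
If $w\neq-\kappa$, then $c=-(w+\kappa)/u$ is nonzero and satisfies $\varphi_f(c)+cu+w=0$.
If $w=-\kappa$, then $\varphi_f(c)+cu+w$ equals $1$ for $c=0$, and equals $cu\neq0$ otherwise.
Hence $\nu_f=q-1$, and the size is given by Proposition \ref{p:bound}.
The inequality holds because each of $q^{t-1}$, $(q^t-1)/(q-1)$ and $(q-1)q^{t-2}$ is less than
$q^t/(q-1)$.
\end{proof}

\begin{corollary}\label{c:density}
Let $p$ be a prime and $\delta>0$.
The set of the positive integers $h$ such that $\beta(p^h)<(1+\delta)p^h$ has natural density one.
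In particular, it contains infinitely many odd integers.
\end{corollary}
\begin{proof}
Fix $r_0\ge2$ such that $3/(p^{r_0}-1)\le\delta$.
If $r\ge r_0$, then by Theorem \ref{t:pseudo}, applied with $q=p^r$, the set in question contains
all multiples $h=rt$ with $t\ge p^r$.
So, for any $R$, it contains all but finitely many of the integers having a prime divisor between
$r_0$ and $R$.
Such integers have density $1-\prod(1-1/r)$, the product being taken over the primes $r$ with
$r_0\le r\le R$.
This density tends to one as $R$ tends to infinity.
\end{proof}

\begin{remark}
Some questions are not settled by the results above.
For square orders, Corollary \ref{c:theta} only locates the coefficient of $\sqrt n$ between $1$
and $3$.
For $n=p^h$ with $h>1$ odd and fixed, and $p$ large, Theorem \ref{t:scat} only gives
$\beta(n)\le(3/2+o(1))n$.
Corollary \ref{c:allorders} does not cover the orders $2^h$ and $3^h$ with $h$ prime.
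Finally, all the blocking sets in this paper require a change of the line at infinity, so they do
not decide whether the bound $2n-1$ holds in every affine translation plane.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BlBr86}
A. Blokhuis, A. E. Brouwer: Blocking sets in Desarguesian projective planes.
Bull. London Math. Soc. 18 (1986), 132--134.

\bibitem{BrSc78}
A. E. Brouwer, A. Schrijver: The blocking number of an affine space.
J. Combin. Theory Ser. A 24 (1978), 251--253.

\bibitem{BrRe83}
A. A. Bruen, M. J. de Resmini: Blocking sets in affine planes.
In: Combinatorics '81, Ann. Discrete Math. 18 (1983), 169--175.

\bibitem{BrSi87}
A. A. Bruen, R. Silverman: Arcs and blocking sets II.
European J. Combin. 8 (1987), 351--356.

\bibitem{BrTh77}
A. A. Bruen, J. A. Thas: Blocking sets.
Geom. Dedicata 6 (1977), 193--203.

\bibitem{CaLoZa22}
V. Casarino, G. Longobardi, C. Zanella: Scattered linear sets in a finite projective line and
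translation planes. arXiv:2205.06634 (2022).

\bibitem{DHSV16}
J. De Beule, T. H\'eger, T. Sz\H{o}nyi, G. Van de Voorde: Blocking and double blocking sets in
finite planes. Electron. J. Combin. 23(2) (2016), \#P2.5.

\bibitem{DBVV18}
M. De Boeck, G. Van de Voorde: A new lower bound for the size of an affine blocking set.
Electron. J. Combin. 25(4) (2018), \#P4.40.

\bibitem{Ja77}
R. E. Jamison: Covering finite fields with cosets of subspaces.
J. Combin. Theory Ser. A 22 (1977), 253--266.

\bibitem{LuPo01}
G. Lunardon, O. Polverino: Blocking sets and derivable partial spreads.
J. Algebraic Combin. 14 (2001), 49--56.

\bibitem{Os64}
T. G. Ostrom: Semi-translation planes.
Trans. Amer. Math. Soc. 111 (1964), 1--18.

\end{thebibliography}

\end{document}
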